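# Global versus linear stability of the normal state of a superconductor carrying a strong electric current

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-dependent Ginzburg–Landau system for a two-dimensional wire carrying an electric current. Almog and Helffer gave two sufficient conditions for global stability of the normal state, one involving a magnetic ground state energy and the other a resolvent norm. We remove the $\kappa$-dependent losses from both once $\kappa$ is large, and we move the line on which the resolvent is measured more than half of the way to the line of linear stability. In large domains we obtain a strictly smaller upper bound for the critical current, with no relation imposed between $\kappa$ and the size of the domain. Finally, we show that linear stability does not imply global stability, however large $\kappa$ is: the ratio of the two critical currents can be arbitrarily large.

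## 1. Introduction

A superconducting wire kept below its critical temperature returns to the normal state if enough current is driven through it. We ask how much current is needed for this to happen from every initial state. We work in the setting of Almog and Helffer [2], with the system

$$
\begin{aligned}
&\partial_t\psi+i\phi\psi=\nabla_A^2\psi+(1-|\psi|^2)\psi &&\text{in }\mathbb R_+\times\Omega,\\
&\kappa^2\operatorname{curl}^2A+\sigma(\partial_tA+\nabla\phi)=\operatorname{Im}(\bar\psi\nabla_A\psi) &&\text{in }\mathbb R_+\times\Omega,\\
&\psi=0,\qquad \sigma(\partial_tA+\nabla\phi)\cdot\mathbf n=h\kappa^2J_0 &&\text{on }\mathbb R_+\times\partial\Omega_c,\\
&\nabla_A\psi\cdot\mathbf n=0,\qquad (\partial_tA+\nabla\phi)\cdot\mathbf n=0 &&\text{on }\mathbb R_+\times\partial\Omega_i,\\
&\frac1{|\partial\Omega|}\int_{\partial\Omega}\operatorname{curl}A\,ds=h\,h_r &&\text{on }\mathbb R_+ .
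\end{aligned}\tag{1.1}
$$

Here $\psi$ is the order parameter, $A$ and $\phi$ are the magnetic and electric potentials, $\nabla_A=\nabla-iA$, and $\mathbf n$ is the outward normal. The Ginzburg–Landau parameter is $\kappa$, the normal conductivity is $\sigma$, and we set $c=\kappa^2/\sigma$. The parameter $h>0$ measures the strength of the current and of the applied field. For a scalar $B$ we write $\operatorname{curl}B=(\partial_2B,-\partial_1B)$.

We assume throughout:

**(R)** $\Omega\subset\mathbb R^2$ is bounded and simply connected. The contacts $\partial\Omega_c\neq\emptyset$ and the insulated boundary $\partial\Omega_i$ are of class $C^3$. They are flat near their junctions, where they meet at the angle $\pi/2$.

**(J)** $J_0\in C^2(\overline{\partial\Omega_c})$ and $\int_{\partial\Omega_c}J_0\,ds=0$.

As in [2], we consider strong solutions with $\|\psi(0)\|_\infty\le1$ in the Coulomb gauge, where $\operatorname{div}A=0$, $A\cdot\mathbf n=0$ and $\int_\Omega\phi=0$.

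The normal state is the stationary solution $(0,hA_n,h\phi_n)$. With $B_n=\operatorname{curl}A_n$, it satisfies $c\operatorname{curl}B_n+\nabla\phi_n=0$. The linearized equation for $\psi$ is $\partial_tu+\mathcal L_hu=u$, where

$$
\mathcal L_h=-\nabla_{hA_n}^2+ih\phi_n,\qquad 
D(\mathcal L_h)=\{u\in H^2(\Omega):u|_{\partial\Omega_c}=0,\ \partial_{\mathbf n}u|_{\partial\Omega_i}=0\}.
$$

This operator depends on $\kappa$ and $\sigma$ only through $c$. Set

$$
\mu(h)=\inf\{\|\nabla_{hA_n}u\|_2^2:\ u\in H^1(\Omega),\ u|_{\partial\Omega_c}=0,\ \|u\|_2=1\},\qquad s(h)=\inf\operatorname{Re}\operatorname{spec}\mathcal L_h .
$$

Then $s(h)\ge\mu(h)\ge\mu(0)>0$. We call the normal state *linearly stable* if $s(h)>1$. We call it *globally stable* if every solution satisfies

$$
\|\psi(t)\|_{H^1}+\|A(t)-hA_n\|_{H^1}+\|\phi(t)-h\phi_n\|_{H^1}\longrightarrow0\qquad(t\to\infty).\tag{1.2}
$$

Without a current, global stability in strong fields follows from the work of Giorgi and Phillips [12] and of Feireisl and Takáč [10]. Fournais and Helffer [11] proved that the local and global third critical fields coincide for large $\kappa$. With a current, the energy is no longer a Lyapunov functional and $\mathcal L_h$ is not self-adjoint. The linear problem is studied in [1, 3, 4], and currents below the stability threshold in [5]. For a one-dimensional model with $\sigma=1$, hysteresis and an unstable bifurcating branch are found in [15, 16], with the help of numerical computations.

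For (1.1), the best global stability results we know of are those of [2]. Let $\lambda$ be the first Dirichlet eigenvalue of $\Omega$. Theorems 1.1 and 3.1 there give global stability when

$$
\mu(h)>1+\frac{\gamma_0}{\kappa^2}+\frac{\gamma_0^2}{\kappa^4},\qquad \gamma_0=(\lambda c+2)\Big(\frac2{c\lambda^3}\Big)^{1/2}\ge\frac4\lambda .\tag{1.3}
$$

Theorem 1.2 there gives decay of $\psi$, for fixed $c$ and large $\kappa$, when

$$
\sup_{\gamma\in\mathbb R}\|(\mathcal L_h-i\gamma)^{-1}\|<1-\frac{C_1}{\kappa^2}.\tag{1.4}
$$

Upper and lower bounds for the critical current in large domains are deduced in [2, Remark 1.4], where their optimality is left open.

We now describe our results, in the order of the sections. Section 2 collects some identities. In Section 3 we improve (1.3) for all $\kappa$ and $\sigma$.

**Theorem 1.1.** *Let $\kappa,\sigma>0$, and set*

$$
\ell=\Big(\frac{4|\Omega|}{\pi\lambda}\Big)^{1/4},\qquad q=\min\Big\{\frac{\ell}{\kappa^2},\ \frac2{\lambda\kappa^2}+\frac1{\lambda^2\kappa^4}\Big\}.
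$$

*If $\mu(h)\ge\max\{1,q\}$, the normal state is globally stable. In particular, $\mu(h)\ge1$ suffices whenever $\kappa^2\ge\ell$.*

By the Faber–Krahn inequality, $\kappa^2\ge\ell$ holds for every sample with $|\Omega|\le\pi\kappa^4$. Under a dilation by $R$, the constant $\ell$ grows like $R$, whereas $\gamma_0$ grows like $R^3$. The threshold $1$ cannot be lowered, and some restriction on $\kappa$ is needed for it to suffice (Remark 3.2).

In Section 4 we take the electric potential into account.

**Theorem 1.2.** *There exists $K>0$, depending only on $\Omega$, with the following property. Suppose that $\min\{\kappa^2,\sigma\}\ge K$ and that*

$$
\sup_{\gamma\in\mathbb R}\|(\mathcal L_h-\nu-i\gamma)^{-1}\|\le\frac1{1-\nu}\tag{1.5}
$$

*for some $\nu\in[0,1)$ with $\nu<\frac12+\frac38\mu(h)$. Then the normal state is globally stable.*

By the Neumann series, (1.5) becomes weaker as $\nu$ increases. The choice $\nu=0$ is (1.4) without the loss $C_1/\kappa^2$, and $\nu=\frac12$ is always allowed.

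If $J_0\not\equiv0$, the hypotheses of either theorem imply $s(h)>1$ (Remark 4.1). The convergence in (1.2) is then exponential, and $\|\psi(t)\|_2=O(e^{-\omega t})$ for every $\omega<s(h)-1$. Thus $\psi$ decays at the rate of the linearized problem.

In Section 5 we consider the dilated samples $\Omega_R=R\Omega$, with normal fields $hRB_n(x/R)$ and $hR\phi_n(x/R)$. The geometry is that of [2, Section 6]:

**(Γ)** The set $\Gamma=\{x\in\overline\Omega:B_n(x)=0\}$ is nonempty, and $\nabla B_n\neq0$ on it. It meets $\partial\Omega$ only in the relative interior of $\partial\Omega_c$, and $\nabla\phi_n$ is normal to $\partial\Omega$ at those points.

Let $\mathfrak j_m=h\min_\Gamma|\nabla B_n|$ and $\mathfrak j_+=h\min_{\Gamma\cap\partial\Omega}|\nabla B_n|$. Let $\mathcal A$ and $\mathcal A_+$ be the maximal accretive realizations [3, 4] of

$$
-\partial_x^2-\big(\partial_y-\tfrac i2x^2\big)^2+icy
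$$

on $\mathbb R^2$ and on $\{y>0\}$ with a Dirichlet condition, respectively. For $\mathcal T=\mathcal A$ or $\mathcal A_+$ set

$$
r(\mathcal T)=\inf_{\gamma,u}\frac{\|(\mathcal T-i\gamma)u\|_2}{\|u\|_2},\qquad 
\beta(\mathcal T)=\inf_{\gamma,u}\frac{\|(\mathcal T-i\gamma)u\|_2^2}{\operatorname{Re}\langle\mathcal Tu,u\rangle},
$$

where $\gamma\in\mathbb R$ and $0\neq u\in D(\mathcal T)$. The inequality $\beta(\mathcal T)\ge1$ is (1.5) for $\mathcal T$ with $\nu=\frac12$. The sufficient condition of [2, Remark 1.4] reads

$$
\mathfrak j_m>r(\mathcal A)^{-3/2},\qquad \mathfrak j_+>r(\mathcal A_+)^{-3/2}.\tag{1.6}
$$

It is obtained there for $\kappa$ large in terms of $R$, and for $R=\kappa$.

**Theorem 1.3.** *For every $c>0$ we have $\beta(\mathcal A)>r(\mathcal A)$ and $\beta(\mathcal A_+)>r(\mathcal A_+)$.*

*Fix $\Omega,J_0,h_r,c$ satisfying (Γ), and suppose that for $h=h_1$*

$$
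\mathfrak j_m>\beta(\mathcal A)^{-3/2},\qquad \mathfrak j_+>\beta(\mathcal A_+)^{-3/2}.\tag{1.7}
$$

*Then there exists $K>0$ such that the normal state in $\Omega_R$ is globally stable whenever $h\ge h_1$, $R\ge K$ and $\kappa^2h\ge K$.*

Hence the upper bound (1.6) is never optimal. Moreover, for every fixed $\kappa>0$, the critical current density stays bounded as $R\to\infty$.

A linearly stable normal state satisfies (1.5) for $\nu$ close to $1$. In view of [11], one would like to reach all such $\nu$, and so prove that linear and global stability coincide for large $\kappa$. In Section 6 we show that this is false, even up to a constant factor in the current.

**Theorem 1.4.** *Let $c>0$ and $M>1$. There exist a wire $\Omega$ with two contacts, a current $J_0$ constant on each contact, and $h_0,\kappa_0>0$, such that (R), (J) and (Γ) hold with $h_r=0$, and:*

1. *the normal state is linearly stable for every $h\ge h_0$;*
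2. *for every $h\le Mh_0$ and $\kappa\ge\kappa_0$, the system (1.1) with $\sigma=\kappa^2/c$ has a solution with $\inf_{t\ge0}\|\psi(t)\|_2>0$.*

**Remark 1.5.** We do not determine the largest admissible $\nu$ in Theorem 1.2. Also, the wires in Theorem 1.4 are thin. Whether the two critical currents have the same limit as $R\to\infty$ for a fixed shape, which is the optimality of the *lower* bound in [2, Remark 1.4], remains open.

## 2. Preliminaries

### 2.1. Strong solutions

For a solution of (1.1) set

$$
a=A-hA_n,\quad b=\operatorname{curl}a,\quad \phi_1=\phi-h\phi_n,\quad e=\partial_ta+\nabla\phi_1,\quad \rho=|\psi|^2,\quad j=\operatorname{Im}(\bar\psi\nabla_A\psi).
$$

We use the following facts from [2, Section 2 and Appendices A, B, D]. The functions $B_n$ and $\phi_n$ are harmonic and belong to $C^1(\overline\Omega)$. For $H^2$ initial data in the Coulomb gauge with $\|\psi(0)\|_\infty\le1$, there is a unique global solution. It satisfies $|\psi|\le1$ and, on bounded time intervals,

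$$
\psi,a\in L^2_tH^2_x\cap H^1_tL^2_x,\qquad A\in C_tW^{1,4}_x,\qquad \phi\in L^2_tH^1_x .
$$

Moreover,

$$
\kappa^2\operatorname{curl}b+\sigma e=j\ \text{ in }\Omega,\qquad b=0\ \text{ on }\partial\Omega,\tag{2.1}
$$

and

$$
\lambda\|a\|_2\le\lambda^{1/2}\|b\|_2\le\|\nabla b\|_2,\qquad \|a\|_{H^1}\le C_\Omega\|b\|_2,\qquad \|a\|_\infty\le C_\Omega\|\nabla b\|_2 .\tag{2.2}
$$

The field $\nabla\phi_1$ is orthogonal to both $\partial_ta$ and $\operatorname{curl}b$. Hence $\|e\|_2^2=\|\partial_ta\|_2^2+\|\nabla\phi_1\|_2^2$ and $\sigma\|\nabla\phi_1\|_2\le\|j\|_2$. Since $\nabla_{hA_n}=\nabla_A+ia$, the equation for $\psi$ can be written as

$$
\partial_t\psi+\mathcal L_h\psi=(1-\rho)\psi+g,\qquad g=-i\phi_1\psi-2ia\cdot\nabla_A\psi+|a|^2\psi .\tag{2.3}
$$

### 2.2. Energy identities

**Lemma 2.1.** *For almost every $t$,*

$$
\tfrac12\tfrac d{dt}\|\psi\|_2^2+\|\nabla_A\psi\|_2^2=\|\psi\|_2^2-\|\psi\|_4^4,\tag{2.4}
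$$

$$
\tfrac14\tfrac d{dt}\|\psi\|_4^4+\|j\|_2^2+\tfrac34\|\nabla\rho\|_2^2=\|\psi\|_4^4-\|\psi\|_6^6,\tag{2.5}
$$

$$
\kappa^2\sigma\tfrac d{dt}\|b\|_2^2+\kappa^4\|\nabla b\|_2^2+\sigma^2\|e\|_2^2=\|j\|_2^2,\tag{2.6}
$$

$$
\tfrac12\tfrac d{dt}\|\nabla_A\psi\|_2^2\le\tfrac14\|\psi\|_2^2+\|h\nabla\phi_n+e\|_2\|j\|_2 .\tag{2.7}
$$

*Proof.* For (2.4) and (2.5), multiply the equation for $\psi$ by $\bar\psi$ and by $\rho\bar\psi$, and take real parts. In the second case use $\bar\psi\nabla_A\psi=\frac12\nabla\rho+ij$, which gives $\rho|\nabla_A\psi|^2=\frac14|\nabla\rho|^2+|j|^2$.

For (2.6), take the squared norm of (2.1) and note that $\langle\operatorname{curl}b,e\rangle=\langle b,\partial_tb\rangle$.

Finally, let $D_t=\partial_t+i\phi$. Since $[D_t,\nabla_A]=-i(h\nabla\phi_n+e)$, the left side of (2.7) equals $-\operatorname{Re}\langle D_t\psi,\nabla_A^2\psi\rangle-\langle h\nabla\phi_n+e,j\rangle$. Substitute $D_t\psi=\nabla_A^2\psi+(1-\rho)\psi$ and use Young's inequality. ∎

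For $T>0$ we write

$$
X_p=\int_0^T\|\psi\|_p^p\,dt,\qquad S=\int_0^T\|j\|_2^2\,dt .
$$

In estimates of such integrals, $O(1)$ denotes a quantity bounded uniformly in $T$. It may depend on the solution and on all the parameters. Since $\rho$ vanishes on $\partial\Omega_c$, (2.5) gives

$$
S\le\big(1-\tfrac34\mu(0)\big)X_4+O(1).\tag{2.8}
$$

It also gives $\int_t^{t+1}\|j\|_2^2\le|\Omega|$. Hence, by (2.6), (2.2) and Gronwall's inequality,

$$
\|b(t)\|_2^2\le e^{-c\lambda t}\|b(0)\|_2^2+|\Omega|\Big(\frac1{\kappa^2\sigma}+\frac1{\lambda\kappa^4}\Big).\tag{2.9}
$$

By (2.6) and (2.8), the squared norms of the induced fields are of fourth order in $\psi$. This will let us absorb them into the nonlinear damping, as is done for minimizers in [11].

### 2.3. A criterion for convergence

**Lemma 2.2.** *If $X_4=O(1)$, then (1.2) holds. If also $s(h)>1$, the convergence is exponential, and $\|\psi(t)\|_2=O(e^{-\omega t})$ for every $\omega<s(h)-1$.*

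*Proof.* By (2.5) and (2.6), the functions $j,\nabla\rho,\nabla b,e$ belong to $L^2(\mathbb R_+\times\Omega)$. The functions $\|\psi\|_4^4$ and $\|b\|_2^2$ are integrable, and their derivatives are bounded above by integrable functions. Both therefore tend to zero.

By (2.4) and the diamagnetic and Sobolev inequalities, on $(t,t+L)$ we have

$$
\|\psi\|_{L^\infty L^2}+\|\nabla_A\psi\|_{L^2L^2}+\|\psi\|_{L^2L^4}\le C_L\|\psi(t)\|_2 .\tag{2.10}
$$

Together with (2.7), this yields $\|\nabla_A\psi(t+1)\|_2^2\le C\|\psi(t)\|_2$. Since $\sigma\|\nabla\phi_1\|_2\le\|j\|_2\le\|\nabla_A\psi\|_2$, (1.2) follows from (2.2).

Let $0<\omega<s(h)-1$. The semigroup generated by $-\mathcal L_h$ is analytic, so there is $L>0$ with $\|e^{-L(\mathcal L_h-1)}\|\le\frac12e^{-\omega L}$. On $(t,t+L)$, the norms of $\phi_1$ and $\rho$ in $L^2L^4$ and of $a$ in $L^2L^\infty$ tend to zero as $t\to\infty$. By (2.10),

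$$
\|g-\rho\psi\|_{L^1L^2}=o(1)\|\psi(t)\|_2 .
$$

Duhamel's formula for (2.3) gives $\|\psi(t+L)\|_2\le e^{-\omega L}\|\psi(t)\|_2$ for large $t$. The other quantities in (1.2) then decay exponentially, by the preceding estimates and (2.6). ∎

## 3. Stability induced by the magnetic field

### 3.1. A magnetic inequality

The next lemma compares two magnetic Laplacians with an error controlled by derivatives of $a$. It averages over Gaussian coherent states. The use of an auxiliary variable to compare two magnetic fields goes back to Bellissard [7]; see also [8].

**Lemma 3.1.** *For almost every $t$,*

$$
\mu(h)\|\psi\|_2^2\le\|\nabla_A\psi\|_2^2+\ell\,\|\psi\|_4^2\,\|\nabla b\|_2 .
$$

*Proof.* Extend $b$ by zero to an element of $H^1(\mathbb R^2)$, and let $\tilde a=\operatorname{curl}(-\Delta)^{-1}b$ in $\mathbb R^2$. By Plancherel's theorem, $\|D\tilde a\|_2=\|b\|_2$ and $\|D^2\tilde a\|_2=\|\nabla b\|_2$. The Sobolev inequality $2\sqrt\pi\|f\|_2\le\|\nabla f\|_1$, applied to $f=|D\tilde a|^2$, gives

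$$
\|D\tilde a\|_4^4\le\pi^{-1}\|b\|_2^2\|\nabla b\|_2^2\le(\pi\lambda)^{-1}\|\nabla b\|_2^4 .\tag{3.1}
$$

Since $\Omega$ is simply connected, $\tilde a-a=\nabla\omega$ in $\Omega$ for some Lipschitz function $\omega$. For $\varepsilon>0$ and $\xi\in\mathbb R^2$ set

$$
\Phi_\xi(x)=(\pi\varepsilon)^{-1/2}\exp\Big(-\frac{|\xi-\tilde a(x)|^2}{2\varepsilon}+i\omega(x)-i\xi\cdot x\Big).
$$

Then

$$
\nabla_{hA_n}(\Phi_\xi\psi)=\Phi_\xi\Big[\nabla_A\psi+\psi\big(\varepsilon^{-1}(D\tilde a)^{T}-i\big)(\xi-\tilde a)\Big].
$$

For each $x$, the measure $|\Phi_\xi(x)|^2d\xi$ is a probability measure with mean $\tilde a(x)$ and covariance $\frac\varepsilon2 I$. Apply the definition of $\mu(h)$ to $\Phi_\xi\psi$ and integrate in $\xi$. The cross term vanishes, so

$$
\mu(h)\|\psi\|_2^2\le\|\nabla_A\psi\|_2^2+\varepsilon\|\psi\|_2^2+\frac1{2\varepsilon}\int_\Omega|D\tilde a|^2|\psi|^2 .
$$

The infimum over $\varepsilon$ of the last two terms is at most

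$$
\sqrt2\,\|\psi\|_2\|\psi\|_4\|D\tilde a\|_4\le\sqrt2\,|\Omega|^{1/4}\|\psi\|_4^2\|D\tilde a\|_4 .
$$

Now use (3.1). ∎

### 3.2. Proof of Theorem 1.1

Let $W=\int_0^T\big(\mu(h)\|\psi\|_2^2-\|\nabla_A\psi\|_2^2\big)dt$. By Lemma 3.1, Young's inequality and (2.6),

$$
W\le\frac\ell{2\kappa^2}(X_4+S)+O(1).
$$

We also have $\|\nabla_{hA_n}\psi\|_2^2=\|\nabla_A\psi\|_2^2+2\langle a,j\rangle+\|a\psi\|_2^2$. By (2.2) and (2.6), $\int_0^T\|a\|_2^2\le(\lambda\kappa^2)^{-2}S+O(1)$. Young's inequality therefore gives

$$
W\le\Big(\frac2{\lambda\kappa^2}+\frac1{\lambda^2\kappa^4}\Big)S+O(1).
$$

Inserting (2.8) into both bounds, we find $W\le q\big(1-\frac38\mu(0)\big)X_4+O(1)$.

On the other hand, (2.4) gives $W=(\mu(h)-1)X_2+X_4+O(1)$. Since $X_2\ge X_4$ and $\mu(h)\ge\max\{1,q\}$, it follows that $W\ge qX_4+O(1)$. Hence $X_4=O(1)$, and Lemma 2.2 applies. ∎

**Remark 3.2.** Let $J_0=0$. The energy

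$$
\|\nabla_A\psi\|_2^2-\|\psi\|_2^2+\tfrac12\|\psi\|_4^4+\kappa^2\|b\|_2^2
$$

is then nonincreasing, so solutions of negative energy cannot satisfy (1.2). Such solutions exist if $\mu(h)<1$. For $\kappa^2\ge\ell$, global stability is therefore equivalent to $\mu(h)\ge1$.

If $\mu(0)<1$ and $h$ is fixed, there are initial data of negative energy with $A(0)=0$ for all small $\kappa$, however large $\mu(h)$ is. So no threshold for $\mu(h)$ works for all $\kappa$.

## 4. Stability from resolvent bounds

As in [2, Section 4], we use Parseval's identity in time. There, the nonlinearity enters through the bound $|1-\rho|\le1$. Here we centre it at $\nu$. For $\nu=\frac12$ this is the idea of the circle criterion of control theory [17]. The identity (2.5) allows us to take $\nu$ larger.

*Proof of Theorem 1.2.* Let $m=\min\{\kappa^2,\sigma\}\ge1$. In this proof the constants $C$ depend only on $\Omega$. Set

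$$
Z=\int_0^T\big(2\|a\|_2\|j\|_2+\|a\|_2^2\big)dt .
$$

*Step 1: We prove that*

$$
Z+\int_0^T\|g\|_2^2\,dt\le\frac Cm\,S+O(1).\tag{4.1}
$$

By (2.2), (2.6) and Poincaré's inequality,

$$
\int_0^T\big(\|a\|_{H^1}^2+\|\partial_ta\|_2^2+\|\phi_1\|_2^2\big)dt\le\frac C{m^2}S+O(1).\tag{4.2}
$$

This bounds $Z$ and the first term of $g$. By (2.9), $\|b(t)\|_2\le C$ for large $t$. For such $t$ we have $\|a\|_4^4\le C\|a\|_{H^1}^2$, which bounds the third term of $g$.

For the second term, multiply the equation for $\psi$ by $|a|^2\bar\psi$:

$$
\frac12\frac d{dt}\int|a|^2\rho+\int|a|^2|\nabla_A\psi|^2
=\int\Big[|a|^2\rho(1-\rho)+\rho\,a\cdot\partial_ta-\nabla|a|^2\cdot\operatorname{Re}(\bar\psi\nabla_A\psi)\Big].
$$

The last term of the integrand is at most $\frac12|a|^2|\nabla_A\psi|^2+2|Da|^2$. Integrating in time and using (4.2) completes the proof of (4.1).

*Step 2: We prove that*

$$
2(1-\nu)X_4-X_6\le2Z+\int_0^T\|g\|_2^2\,dt+O(1).\tag{4.3}
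$$

Let $u=\psi$ on $[0,T]$. Extend $u$ to $t<0$ by reflection and a fixed cutoff, and to $t>T$ by $u(t)=e^{-(t-T)\mathcal L_h}\psi(T)$. Then $u\in H^1(\mathbb R;L^2)\cap L^2(\mathbb R;D(\mathcal L_h))$. By (1.5) and the Fourier transform in $t$,

$$
\int_{\mathbb R}\Big(\|(\partial_t+\mathcal L_h-\nu)u\|_2^2-(1-\nu)^2\|u\|_2^2\Big)dt\ge0 .
$$

The contribution of $t<0$ does not depend on $T$. That of $t>T$ is $O(1)$, because there $(\partial_t+\mathcal L_h)u=0$ and $\|u(t)\|_2\le|\Omega|^{1/2}e^{-\mu(h)(t-T)}$. On $(0,T)$, by (2.3), the integrand equals

$$
\|\psi\|_6^6-2(1-\nu)\|\psi\|_4^4+2\int_\Omega(1-\nu-\rho)\operatorname{Re}(\bar\psi g)+\|g\|_2^2 .
$$

Since $\operatorname{Re}(\bar\psi g)=2a\cdot j+|a|^2\rho$ and $|1-\nu-\rho|\le1$, we obtain (4.3).

*Step 3: Conclusion.* Use $|\psi|\psi$ as a trial function for $\mu(h)$:

$$
\mu(h)\|\psi\|_4^4\le\|\nabla_{hA_n}(|\psi|\psi)\|_2^2=\|\nabla\rho\|_2^2+\|j+\rho a\|_2^2 .
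$$

Hence $\int_0^T\|\nabla\rho\|_2^2\ge\mu(h)X_4-S-Z$, and (2.5) gives

$$
\tfrac14S+\tfrac34\mu(h)X_4\le X_4-X_6+\tfrac34Z+O(1).
$$

Adding (4.3) and using (4.1), we get

$$
\tfrac14S+\big(1-2\nu+\tfrac34\mu(h)\big)X_4\le\frac Cm\,S+O(1).
$$

The coefficient of $X_4$ is positive by assumption. If $m\ge4C$, then $X_4=O(1)$, and Lemma 2.2 applies. ∎

**Remark 4.1.** The bound (1.5) excludes spectrum in the strip $2\nu-1<\operatorname{Re}z<1$. Since $2\nu-1<\mu(h)$, this gives $s(h)\ge1$.

Suppose that $\mathcal L_hu=(1+i\gamma)u$. Then $u$ is fixed by the contraction $(1-\nu)(\mathcal L_h-\nu-i\gamma)^{-1}$, hence also by its adjoint. Thus $\mathcal L_h^*u=(1-i\gamma)u$, and so $(h\phi_n-\gamma)u=0$. If $J_0\not\equiv0$, the harmonic function $\phi_n$ is not constant, and $u=0$. The spectrum is discrete and lies in a horizontal half-strip, so $s(h)>1$. This also applies to Theorem 1.1, since $\mu(h)\ge1$ implies (1.5) with $\nu=0$.

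## 5. Global stability in the large domain limit

### 5.1. The plane and half-plane problems

Let $A_*=(0,x^2/2)$. In this subsection $(\mathcal T,D)$ denotes either $(\mathcal A,\mathbb R^2)$ or $(\mathcal A_+,\{y>0\})$. The domain of $\mathcal T$ contains every $u$ with zero trace on $\partial D$ for which $(1+|y|)u$, $\nabla_{A_*}u$ and $\mathcal Tu$ are in $L^2$. On $D(\mathcal T)$ we have

$$
\operatorname{Re}\langle\mathcal Tu,u\rangle=\|\nabla_{A_*}u\|_2^2\ge E_*\|u\|_2^2,\tag{5.1}
$$

where $E_*>0$ is the bottom of the spectrum of Montgomery's operator $-\nabla_{A_*}^2$ on $\mathbb R^2$ [14].

**Lemma 5.1.** *We have $\beta(\mathcal T)>r(\mathcal T)$.*

*Proof.* Write $r=r(\mathcal T)>0$. By the Cauchy–Schwarz inequality, the quotient defining $\beta$ is at least the one defining $r$. Suppose that $\beta(\mathcal T)=r$. Then there are unit vectors $u_k$ and operators $\mathcal T_k=\mathcal T-i\gamma_k$ with $\|\mathcal T_ku_k\|_2\to r$ and $\operatorname{Re}\langle\mathcal T_ku_k,u_k\rangle\to r$. Hence $(\mathcal T_k-r)u_k\to0$.

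The contractions $C_k=r\mathcal T_k^{-1}$ satisfy $C_ku_k-u_k\to0$. Therefore $v_k=C_k^*u_k$ satisfies $v_k-u_k\to0$. With $\chi=\tanh(cy-\gamma_k)$, we get

$$
\langle(\mathcal T_k-r)(\chi u_k),v_k\rangle=r\langle\chi u_k,u_k-v_k\rangle\to0 .
$$

Commuting $\chi$ with $\mathcal T_k$ and replacing $v_k$ by $u_k$ gives $\langle2\nabla\chi\cdot\nabla_{A_*}u_k+u_k\Delta\chi,u_k\rangle\to0$. Its imaginary part shows that

$$
\int\nabla\chi\cdot\operatorname{Im}(\bar u_k\nabla_{A_*}u_k)\to0 .
$$

Since $\operatorname{Im}\langle(\mathcal T_k-r)u_k,\chi u_k\rangle\to0$ as well, we conclude that

$$
\int(cy-\gamma_k)\tanh(cy-\gamma_k)\,|u_k|^2\to0 .
$$

Thus $|u_k|^2$ concentrates on the line $cy=\gamma_k$. This is impossible, since for every $y$ the diamagnetic inequality gives $\int|u_k(x,y)|^2dx\le2\|\nabla_{A_*}u_k\|_2\le C$. ∎

**Lemma 5.2.** *Let $0\le V\le\Lambda<\beta(\mathcal T)$. Suppose that $u$ solves $\partial_tu+\mathcal Tu=Vu$ in distributions on $\mathbb R\times D$, with zero trace on $\mathbb R\times\partial D$. If the $L^2$ norms of $u$ and $\nabla_{A_*}u$ on balls of radius $n$ grow at most polynomially in $n$, then $u=0$.*

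*Proof.* Let $v=\exp\big(-\varepsilon\sqrt{1+t^2+x^2+y^2}\big)u$ and $N=\|\nabla_{A_*}v\|$, with norms taken in $L^2(\mathbb R\times D)$. By (5.1), $\|v\|\le CN$. We have $\partial_tv+\mathcal Tv=F$, where $F=Vv+f$ and $\|f\|\le C\varepsilon N$.

The Fourier transform of $v$ in $t$ lies in $D(\mathcal T)$ for almost every frequency. Plancherel's theorem therefore gives $N^2=\operatorname{Re}\langle F,v\rangle$ and $\beta(\mathcal T)N^2\le\|F\|^2$. Since $V^2\le\Lambda V$,

$$
\beta(\mathcal T)N^2\le\Lambda\langle Vv,v\rangle+C\varepsilon N^2\le(\Lambda+C'\varepsilon)N^2 .
$$

For small $\varepsilon$ this forces $N=0$. ∎

### 5.2. Proof of Theorem 1.3

The first assertion is Lemma 5.1. Suppose that the second one fails. By Lemma 2.2 there is a sequence of solutions, indexed by $k$, with $h\ge h_1$, $R\to\infty$ and $\varepsilon_k=(\kappa^2h)^{-2}\to0$, for each of which $X_2\to\infty$ as $T\to\infty$. Below, the constants $C$ do not depend on $k$, and we pass to subsequences freely.

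By (2.6) and (2.8), $\int_0^T(\|\nabla b\|_2^2+\|e\|_2^2)\le C\kappa^{-4}X_2+O(1)$. Multiply lengths by $h^{1/3}$ and times by $h^{2/3}$, rescale the potentials accordingly, and rename $h^{1/3}R$ as $R$. This divides $\nabla b$ and $e$ by $h$. The normal fields become $RB_n(x/R)$ and $R\phi_n(x/R)$, and

$$
\partial_t\psi+i\phi\psi=\nabla_A^2\psi+V\psi,\qquad 0\le V\le h_1^{-2/3}.\tag{5.2}
$$

With $Y=|\nabla b|^2+|e|^2+R^{-2}b^2$, Poincaré's inequality gives

$$
\varepsilon_k^{-1}\int_0^T\!\!\int_{\Omega_R}Y\le CX_2+O(1).\tag{5.3}
$$

*Step 1: Choice of a base point.* For $t_0>k$, $x_0\in\Omega_R$ and $1\le n\le k$, let

$$
Q_n=(t_0-n,t_0+n)\times\big(B(x_0,n)\cap\Omega_R\big).
$$

Consider the two functions of $(t_0,x_0)$

$$
F_1=\sum_{n=1}^kn^{-5}\int_{Q_n}\big(|\psi|^2+\varepsilon_k^{-1}Y\big),\qquad F_2=\int_{Q_1}|\psi|^2 .
$$

Integrate them over $(k,T)\times\Omega_R$. By Fubini's theorem, (5.3) and $|\psi|\le1$, the first integral is at most $CX_2+O(1)$. The second is at least $C^{-1}X_2-O(1)$. Letting $T\to\infty$ with $k$ fixed, we find a point at which $F_1<CF_2$.

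Fix such a point and set $u_k=\psi/\|\psi\|_{L^2(Q_1)}$. Since $F_2\le2\pi$, we have $\int_{Q_n}Y\to0$ for each $n$. The local energy inequality for (5.2) gives

$$
\|u_k\|_{L^2(Q_n)}^2+\|u_k\|_{L^\infty_tL^2_x(Q_n)}^2+\|\nabla_Au_k\|_{L^2(Q_n)}^2\le Cn^5\qquad(n<k).\tag{5.4}
$$

By the diamagnetic and Gagliardo–Nirenberg inequalities, $u_k$ is bounded in each $L^4(Q_n)$.

We may assume that $x_0/R\to z\in\overline\Omega$. After translating $(t_0,x_0)$ to the origin, the domains converge locally to a plane, a half-plane or a quadrant $D$. By the $L^4$ bound, there is $\chi\in C_c^\infty(D)$ such that, for large $k$,

$$
\int_{-1}^1\|\chi u_k\|_2^2\,dt\ge\tfrac12 .\tag{5.5}
$$

*Step 2: The limiting fields.* Both $\nabla b$ and $e$ tend to zero in $L^2_{loc}(\mathbb R\times D)$, and $\partial_tb=\operatorname{curl}e$. Thus the spatial average of $b$ against a fixed test function has time derivative tending to zero in $L^2_{loc}$. By Poincaré's inequality, there are constants $b_k$ with $b-b_k\to0$ in $L^2_{loc}(\mathbb R\times D)$. The last term of $Y$ shows that $b_k/R\to0$. With $H_k=RB_n(x_0/R)+b_k$, we obtain in $L^2_{loc}(\mathbb R\times D)$

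$$
\operatorname{curl}A-H_k\to\nabla B_n(z)\cdot x,\qquad \partial_tA+\nabla\phi\to\nabla\phi_n(z).
$$

Apply the standard inequality $\big|\int\operatorname{curl}A\,|v|^2\big|\le\|\nabla_Av\|_2^2$, valid for compactly supported $v$, to $v=\chi u_k$, and integrate over $(-1,1)$. By (5.4), (5.5) and the $L^4$ bound, $H_k$ is bounded. Hence $B_n(z)=0$, that is, $z\in\Gamma$.

Let $\mathfrak j=|\nabla B_n(z)|$. By (Γ) and the relation $\nabla\phi_n=-c\operatorname{curl}B_n$, we can choose Cartesian coordinates $(x,y)$ in which the limiting magnetic and electric fields are $\mathfrak jx$ and $(0,c\mathfrak j)$. In these coordinates either $D=\mathbb R^2$, or $z\in\partial\Omega_c$ and $D=\{\pm y>0\}$.

*Step 3: Passage to the limit.* By Step 2, the exterior derivative of the space-time one-form

$$
A_1\,dx+\big(A_2-\tfrac{\mathfrak j}2x^2\big)dy-(\phi-c\mathfrak jy)\,dt
$$

tends to zero in $L^2_{loc}(\mathbb R\times D)$. On a bounded convex open set, a closed two-form in $L^2$ has a primitive whose $H^1$ norm is at most a constant times the $L^2$ norm of the form [9]. We may therefore change gauge, on a slowly growing exhaustion of $\mathbb R\times D$, so that $(A,\phi)\to(\mathfrak jA_*,c\mathfrak jy)$ in $H^1_{loc}$, and hence in $L^4_{loc}$.

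In this gauge $u_k$ is locally bounded in $L^2_tH^1_x$, and by (5.2) $\partial_tu_k$ is locally bounded in $L^{4/3}_tH^{-1}_x$. The Aubin–Lions lemma gives $u_k\to u$ in $L^2_{loc}(\mathbb R\times D)$, and $u\neq0$ by (5.5). The limit satisfies the bounds (5.4), and it solves (5.2) with potentials $(\mathfrak jA_*,c\mathfrak jy)$ and with a weak-$*$ limit of $V$.

If $D$ is a half-plane, the extensions of $|u_k|$ by zero are bounded in $L^2_{loc}(\mathbb R;H^1_{loc}(\mathbb R^2))$, so $u$ has zero trace. Replacing $u$ by $\bar u(t,x,-y)$ if necessary, we may take $D=\{y>0\}$.

A final dilation makes $\mathfrak j=1$ and $0\le V\le(h_1|\nabla B_n(z)|)^{-2/3}$. By (1.7), this bound is less than $\beta(\mathcal T)$. Lemma 5.2 gives $u=0$, a contradiction. ∎

## 6. Linear stability without global stability

We construct a thin wire with two bulges of very different areas. It behaves like a pair of coupled oscillators, detuned by the voltage between the bulges. Detuning stabilizes the zero state, an effect known as amplitude death [6]. Because the areas are unequal, a phase-locked oscillation survives far beyond that threshold. The reduction to one dimension follows the usual method for thin domains [13].

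### 6.1. A system of two oscillators

Set $\delta=1/(6M)$, $\eta=\delta^3/5$ and $h_0=2\delta^2$, so that $Mh_0=\delta/3$. Consider the system $\dot U=F_h(U)$ in $\mathbb C^2$ given by

$$
\dot U_1=-(\eta+|U_1|^2)U_1+\delta^4U_2,\qquad \dot U_2=-(\eta+ih+|U_2|^2)U_2+U_1 .\tag{6.1}
$$

The eigenvalues of its linearization at $0$ are $-\eta-\frac{ih}2\pm\big(\delta^4-\frac{h^2}4\big)^{1/2}$. For $h\ge h_0$, both have real part $-\eta$.

Write $|U_1|=\delta^{3/2}p_1$, $|U_2|=\delta^{1/2}p_2$ and $\theta=\arg(U_1/U_2)$, and define the compact set

$$
\mathcal B=\{U:\ \tfrac12\le p_1,p_2\le1,\ |\theta|\le\tfrac\pi3\}.
$$

**Lemma 6.1.** *For $0\le h\le\delta/3$, the flow of (6.1) maps $\mathcal B$ into its interior at all positive times.*

*Proof.* The equations read

$$
\dot p_1=-\eta p_1+\delta^3(p_2\cos\theta-p_1^3),\qquad \dot p_2=-\eta p_2+\delta(p_1\cos\theta-p_2^3),
$$

$$
\dot\theta=h-\Big(\delta^3\frac{p_2}{p_1}+\delta\frac{p_1}{p_2}\Big)\sin\theta .
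$$

On the face $p_i=1$ we have $\dot p_i\le-\eta$. On $p_i=\frac12$ we have $\dot p_i\ge\delta^3(\frac18-\frac1{10})>0$. On $\theta=\pm\frac\pi3$ we have $\pm\dot\theta\le\delta\big(\frac13-\frac{\sqrt3}4\big)<0$. ∎

### 6.2. Construction of the wire

Let $z_1=0$, $z_2=1$, $m_1=\delta^{-4}$, $m_2=1$, and

$$
I=(z_-,z_+),\qquad z_-=-\frac1{(1+\eta)m_1-1},\qquad z_+=1+\frac1\eta .
$$

For $i=1,2$, let $\zeta_i$ be the piecewise affine function with nodes $z_-,z_1,z_2,z_+$ that equals $1$ at $z_i$ and $0$ at the other nodes. Then

$$
\Sigma=\Big(\int_I\zeta_i'\zeta_l'\Big)_{i,l}=\begin{pmatrix}(1+\eta)m_1&-1\\-1&(1+\eta)m_2\end{pmatrix}.
$$

Choose smooth positive functions $w=w_k$ on $\overline I$, constant near $z_\pm$, such that the measures $w^2dz$ converge weakly to the sum of the point masses $m_1$ at $z_1$ and $m_2$ at $z_2$. Then choose $d=d_k>0$ so small that

$$
\varepsilon_k=d\,\max_{\overline I}\big(1+w+|w'|/w\big)\to0 .
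$$

With $Q=(-\frac12,\frac12)\times I$, define

$$
\Omega=\Omega_k=\Big\{(x,y)=\Big(d\,w(z)\xi,\ \int_0^zw\Big):\ (\xi,z)\in Q\Big\}.
$$

The contacts are the ends $z=z_\pm$, and on them we take $J_0=\pm1/(c\,w(z_\pm))$. With $h_r=0$, this gives $B_n=d\,\xi/c$ on $\partial\Omega$. Conditions (R) and (J) hold. The function $B_n$ is odd in $x$, and by the maximum principle it is positive for $x>0$. Hence $\Gamma$ is the axis of the wire, and (Γ) follows from Hopf's lemma and the symmetry.

From now on, norms and inner products on $\Omega$ refer to Lebesgue measure divided by $d$. In the coordinates $(\xi,z)$, this measure has density $w^2$. The symbol $o(1)$ refers to $k\to\infty$, and $C$ is independent of $k$. We have

$$
\|\nabla u\|_2^2=\int_Q\Big(d^{-2}|\partial_\xi u|^2+\Big|\partial_zu-\frac{w'}w\,\xi\,\partial_\xi u\Big|^2\Big).\tag{6.2}
$$

For $u\in H^1(\Omega)$, let $\hat u(z)$ be the average of $u$ over $\xi$. We call $U_i=m_i^{-1}\langle u,\zeta_i\rangle$ the coefficients of $u$.

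**Lemma 6.2.** *Every $u\in H^1(\Omega)$ satisfies $\|u-\hat u(z_-)\|_4\le C\|\nabla u\|_2$. If $u$ vanishes on $\partial\Omega_c$, then, uniformly in $u$,*

$$
\|u-U_1\zeta_1-U_2\zeta_2\|_4+|\langle\nabla u,\nabla\zeta_i\rangle-(\Sigma U)_i|\le o(1)\|\nabla u\|_2,\tag{6.3}
$$

$$
\Sigma U\cdot\bar U\le(1+o(1))\|\nabla u\|_2^2 .\tag{6.4}
$$

*Proof.* By (6.2), $\|\partial_\xi u\|_{L^2(Q)}\le d\|\nabla u\|_2$ and $\|\partial_zu\|_{L^2(Q)}\le(1+\varepsilon_k)\|\nabla u\|_2$. Poincaré's inequality in $\xi$ and the Gagliardo–Nirenberg inequality on $Q$ give

$$
\|u-\hat u\|_4\le C(d\max w)^{1/2}\|\nabla u\|_2 .
$$

Also $|\hat u(z)-\hat u(z')|\le C|z-z'|^{1/2}\|\nabla u\|_2$. These two bounds prove the first claim.

Suppose now that $u$ vanishes on $\partial\Omega_c$. Since $w^2dz$ concentrates at $z_1$ and $z_2$, the same bounds show that $\|u-\sum_i\hat u(z_i)\zeta_i\|_4$ and $|U_i-\hat u(z_i)|$ are $o(1)\|\nabla u\|_2$. By (6.2),

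$$
\langle\nabla u,\nabla\zeta_i\rangle=\int_I\hat u'\zeta_i'+O(\varepsilon_k)\|\nabla u\|_2,\qquad \int_I\hat u'\zeta_i'=\sum_l\Sigma_{il}\hat u(z_l).
$$

This proves (6.3). Piecewise affine interpolation does not increase $\int_I|\hat u'|^2$, which proves (6.4). ∎

Adding a constant to $\phi_n$, and $h$ times that constant to $\phi$, only multiplies $\psi$ by a phase depending on $t$. It changes neither $s(h)$ nor $\phi_1$. We may thus arrange that $\hat\phi_n(z_-)=z_-$.

The Neumann problem for $\phi_n$ reads $\langle\nabla\phi_n,\nabla v\rangle=\int_Q\partial_zv$ for real $v\in H^1(\Omega)$. By (6.2), $\|\nabla(\phi_n-z)\|_2\le\varepsilon_k$. Lemma 6.2, the maximum principle, and the fact that $\Omega$ has width at most $\varepsilon_k$ give respectively

$$
\|\phi_n-z\|_4\to0,\qquad \|B_n\|_\infty\to0,\qquad \lambda\ge\varepsilon_k^{-2}.\tag{6.5}
$$

### 6.3. Proof of Theorem 1.4

We show that $\Omega_k$, with $\kappa_0=k$, has both properties when $k$ is large.

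*Step 1: Linear stability.* Suppose that, along a subsequence, $\mathcal L_hu=\Lambda u$ with $\|u\|_2=1$, $\operatorname{Re}\Lambda\le1$ and $h=h_k\ge h_0$. Then $\|\nabla_{hA_n}u\|_2\le1$.

Assume first that $h$ has a finite limit. Pass to the gauge $A_n=\big(0,\int_0^xB_n(x',y)\,dx'\big)$, in which $\|A_n\|_\infty\to0$. Then $\|\nabla u\|_2$ is bounded, and so is $\operatorname{Im}\Lambda=h\langle\phi_nu,u\rangle$. Test the eigenvalue equation against $\zeta_i$ and use (6.3) and (6.5). In the limit,

$$
(\Sigma U)_i+ih\,z_im_iU_i=\Lambda m_iU_i\quad(i=1,2),\qquad m_1|U_1|^2+m_2|U_2|^2=1 .
$$

Thus $1-\Lambda$ is an eigenvalue of the linearization of (6.1). This gives $\operatorname{Re}\Lambda=1+\eta$, a contradiction.

Assume next that $h\to\infty$. By the diamagnetic inequality, $\|\nabla|u|\|_2\le1$. Let $V_1,V_2\ge0$ be the limits of the coefficients of $|u|$. Lemma 6.2 gives $m_1V_1^2+m_2V_2^2=1$ and $1+\eta-2V_1V_2\le1$. Hence $V_1V_2>0$.

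Let $z_*=\langle zu,u\rangle$. Test the eigenvalue equation against $(z-z_*)u$ and take imaginary parts. The term containing $\Lambda$ vanishes. Since $|\nabla z|=1/w$, we obtain

$$
h\,|\langle\phi_n(z-z_*)u,u\rangle|\le\|u\nabla z\|_2=\|u\|_{L^2(Q)}\le C .
$$

But by (6.3) and (6.5), $\langle\phi_n(z-z_*)u,u\rangle\to m_1m_2V_1^2V_2^2>0$. This contradicts $h\to\infty$ and proves the first assertion.

*Step 2: Persistence.* Let $h\le\delta/3$ and $\kappa\ge k$. All estimates below are uniform in $h$, $\kappa$ and $t$. Let $U(t)$ be the coefficients of $\psi(t)$. They are bounded, since $|\psi|\le1$.

Take any admissible $A(0)$ with $\|\operatorname{curl}A(0)\|_2\le1$. Take $\psi(0)\in C_c^\infty(\Omega)$ with $|\psi(0)|\le1$, close in $L^2$ to $\frac34(\delta^{3/2}\zeta_1+\delta^{1/2}\zeta_2)$. For large $k$ we then have $U(0)\in\mathcal B$.

By (2.9) and (6.5), $\|\operatorname{curl}A\|_2\le C$. Hence $\|A\|_2\le\lambda^{-1/2}\|\operatorname{curl}A\|_2=o(1)$. Since $\phi_1$ has mean zero, Lemma 6.2 gives

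$$
\|\phi_1\|_2\le C\|\nabla\phi_1\|_2\le\frac C\sigma\|j\|_2\le o(1)\|\nabla_A\psi\|_2 .
$$

Testing the equation for $\psi$ against $\zeta_i$ yields

$$
m_i\dot U_i=-\langle\nabla_A\psi,\nabla_A\zeta_i\rangle+\big\langle(1-\rho-ih\phi_n-i\phi_1)\psi,\zeta_i\big\rangle .
$$

Using these bounds on $A$ and $\phi_1$, together with (6.3), (6.5) and $|\psi|\le1$, we find

$$
|\dot U-F_h(U)|\le o(1)\big(1+\|\nabla_A\psi\|_2\big).
$$

By (2.4), $\int_t^{t+1}\|\nabla_A\psi\|_2^2\le C$. Gronwall's inequality shows that on each interval $[n,n+1]$, $U$ stays within $o(1)$ of the solution of (6.1) starting from $U(n)$.

By Lemma 6.1 and compactness, the time-one map of (6.1) sends $\mathcal B$ into a fixed compact subset of its interior, for all $0\le h\le\delta/3$. For large $k$, induction therefore gives $U(n)\in\mathcal B$ for every $n$. Consequently $\operatorname{dist}(U(t),\mathcal B)=o(1)$ for all $t\ge0$. Since $0\notin\mathcal B$, we conclude that $\inf_{t\ge0}\|\psi(t)\|_2>0$. ∎
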